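# A repulsive trap for two electrons with a lifetime beyond all powers of the electric field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how long a repulsive antidot can hold two classical, Coulomb-repelling electrons in crossed magnetic and electric fields. For an antidot of finite range, Chepelianskii and Shepelyansky found numerically an escape rate proportional to $E^2$. We prove that for a broad class of antidots with a power-law tail, however weak or steep, the rate is smaller than any power of $E$. This holds at any interaction strength and for every trajectory, including chaotic ones. For a finite range we prove that the loss of a single electron takes a time of order $E^{-2}$ at least. In a weak smooth superlattice and a weak electric field, every pair remains bound for a time beyond all powers of the perturbation.

## I. Introduction

Antidot lattices in semiconductor heterostructures [1] have a magnetoresistance that is largely explained by classical trajectories [2]. Their elementary process is the motion around one antidot. Berglund *et al.* [3] showed that a repulsive disk holds a single electron permanently in a weak electric field $E$, since Kolmogorov-Arnold-Moser (KAM) curves block its way out.

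Chepelianskii and Shepelyansky [4] added a second electron. For the potential $U_0(1-r)^6$, $r<1$, their simulations gave the escape rate

$$\Gamma\propto E^2 ,\tag{1}$$

which they attributed to diffusion produced by Coulomb-induced chaos. They also observed pairs travelling together through a weak superlattice, and explained this by KAM theory. We know of no later proof or improvement of (1).

Electrostatic potentials, however, have tails. Even after screening by a two-dimensional electron gas they decay as $r^{-3}$ [5]. Here we show that with a power-law tail the law (1) is replaced by $\Gamma=O(E^N)$ for every $N$.

The method goes back to Nekhoroshev [6]. We use the smooth resonant cutoffs of Refs. [7] and, like Niederman [8], subanalytic geometry. The existing stability theorems do not suffice. The energy of a fast subsystem is known to be almost conserved when that subsystem is harmonic [9], and ours is not. For a coupling $\varepsilon$, Nekhoroshev estimates allow the actions to change by $\sqrt\varepsilon$ or more, while the energy that must be protected here is of that order or smaller. Also, quasi-convexity of central motion is known only outside an exceptional set [10]. We therefore prove a sharper bound on energy exchange, and global convexity for the electron pair.

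Section II collects the properties of one-electron motion. The lifetime of the trap is bounded in Section III, and the superlattice is treated in Section IV. Section V contains the conclusions.

## II. Motion of one electron

We set the mass to one and write $\dot{\mathbf v}=B\mathbf v^\perp-\nabla(U+Ex)$, where $B>0$ and $\perp$ denotes rotation by $\pi/2$. The guiding centre $\mathbf R=(X,Y)=\mathbf r+\mathbf v^\perp/B$ Poisson-commutes with $\mathbf v$. The letters $c,C$ denote positive constants.

We call $U(r)$ *admissible* if the following conditions hold.

* It is analytic and convex for $r>a\ge0$, and $U\to\infty$ as $r\to a$.
* It is analytic in $1/r$ at infinity, with $U=Qr^{-s}[1+O(1/r)]$, $Q>0$, $s\ge1$.
* If $a=0$, then $r^2U$ has no finite nonzero limit at $r=0$.

Examples are the charged centre $Q/r$ and the soft disks $Q/r^s$, $s=3,4,\dots$, which become rigid as $s\to\infty$. The potential of Ref. [4] is a $C^2$ limit of admissible ones on any range $r\ge r_*>0$. To see this, approximate $r^3U''$ by a positive nonconstant polynomial in $1/r$ of even degree and integrate twice from infinity.

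At $E=0$ the integrals of motion are $\ell=\mathbf r\times\mathbf v-Br^2/2$ and

$$h=\frac{v^2}{2}+U=e+\frac{B\ell}{2},\qquad e=\frac{\dot r^2}{2}+\frac{\ell^2}{2r^2}+\frac{B^2r^2}{8}+U(r).\tag{2}$$

The radial potential is strictly convex. Let $I_1$ be the radial action and $I_2=\ell$. Then $h(I_1,I_2)$ is analytic on the closed half-plane $I_1\ge0$. The actions are analytic on phase space and generate commuting $2\pi$-periodic flows.

For $U=0$ the energy is $h_0=B[I_1+\max(\ell,0)]$. Comparison of areas in the plane $(r,\dot r)$ gives

$$0<h-h_0\le U(r_0),\tag{3}$$

where $r_0$ is the inner turning point of the free orbit with the same actions, and $U=\infty$ for $r\le a$.

We fix $A>0$ and use the rectangles

$$\mathcal D_b=\{0\le I_1\le A,\ -b\le I_2\le A\},\qquad b\ge2 .$$

To control large $b$, put $\ell=-B/(2u^2)$ and $r=1/u+x$. The radial potential in $h$ becomes

$$\frac{B^2x^2}{2}\left(\frac{1+ux/2}{1+ux}\right)^2+U\!\left(\frac{1+ux}{u}\right).$$

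This is analytic at $u=0$, where it is harmonic. Hence $h$ is analytic in $(I_1,u)$ up to $u=0$. On $\mathcal D_\infty$ it is therefore globally subanalytic and bounded with all its derivatives, and $\omega_1\ge c$, where $\omega_j=\partial h/\partial I_j$.

The flow of $I_1$ through an angle $\theta$ is the flow of $h$ for the bounded time $\theta/\omega_1$, followed by a rotation through $-\theta\omega_2/\omega_1$. So each derivative of this flow is bounded over $\mathcal D_b$ by a power of $b$.

**Lemma 1.** *The function $h$ is not affine on any segment.*

*Proof.* Otherwise, by analyticity, it is affine on a half-line. If $\ell$ varies along this half-line, then $I_1=O(|\ell|)$ and $r_0\to\infty$. By (3), $h-h_0$ is eventually affine, positive and tends to zero, which is impossible.

If $\ell$ is constant, the radial period does not depend on $e$. Abel's formula [11] then gives $r_+-r_-=C\sqrt{e-e_{\min}}$ for the turning points. As $e\to\infty$, $r_-$ is bounded and $r_+=\sqrt{8e}/B+o(e^{-1/2})$. Thus $C=\sqrt8/B$ and $r_-\sim\sqrt2\,e_{\min}/(B\sqrt e)$. It follows that $a=0$ and

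$$r_-^2U(r_-)\to 2e_{\min}^2/B^2-\ell^2/2 .$$

This limit is positive because $e_{\min}>B|\ell|/2$, so $U$ is not admissible. ∎

The relative motion of two electrons is the case $U=Q/r$, for which more is true.

**Lemma 2.** *For $U=Q/r$ the Hessian of $h$ is positive definite everywhere.*

*Proof.* Rescale to $B=2$. Since $\partial_eI_1>0$, it suffices to show that $I_1(e,\ell)$ has a negative definite Hessian. We have

$$I_1=\frac{i}{2\pi}\oint\sqrt P\,\frac{dr}{r},\qquad P=r^4-2er^2+2Qr+\ell^2 ,$$

where the contour surrounds $[r_-,r_+]$ and $\sqrt P\sim r^2$ at infinity. Put $M_j=\frac{i}{2\pi}\oint r^jP^{-3/2}dr$. The identity $\oint P'P^{-3/2}dr=0$ gives $2QM_0=4eM_1-4M_3$. Hence

$$\partial_e^2I_1=-M_3,\qquad \partial_e\partial_\ell I_1=\ell M_1,\qquad \partial_\ell^2I_1=2eM_1-3M_3 .$$

Since $P(-r_+)<0\le P(0)$, the other two roots of $P$ are real and nonpositive. We can therefore move the contour to the imaginary axis, where $\sqrt P$ is minus the principal root. This gives $M_1=-\int d\mu$ and $M_3=\int y^2d\mu$, with the positive measure on $y>0$

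$$d\mu=y^{-1/2}W(z(y))\,dy,\qquad z=y^3+2ey+\frac{\ell^2}{y},\qquad W(z)=-\frac1\pi\,\mathrm{Im}\,(z+2iQ)^{-3/2}.$$

Let $\xi=\int y^2d\mu/\int d\mu$. The Hessian is negative definite precisely when $3\xi^2+2e\xi>\ell^2$. This is clear for $\ell=0$.

For $\ell\ne0$, let $\xi_0>0$ solve $3\xi_0^2+2e\xi_0=\ell^2$, and put $\lambda=3\xi_0+2e$. Then $y^2z'=(y^2-\xi_0)(3y^2+\lambda)$. Denoting the two solutions of $z(y)=z$ by $y_-<y_+$, we obtain

$$\int(y^2-\xi_0)\,d\mu=\int_{z_{\min}}^\infty[\varphi(y_+)-\varphi(y_-)]\,W(z)\,dz,\qquad \varphi(y)=\frac{\sqrt y}{3y+\lambda/y}.$$

Put $p=y_+y_-$. The equation $z(y_+)=z(y_-)$ reads $y_+^2+p+y_-^2+2e=\ell^2/p$. Hence $3p^2+2ep\le\ell^2$, that is, $p\le\xi_0<\lambda/3$. The denominators of $\varphi(y_+)$ and $\varphi(y_-)$ then differ by $(y_+-y_-)(3-\lambda/p)<0$. So $\varphi(y_+)>\varphi(y_-)$, and $\xi>\xi_0$. ∎

Below, this motion is accompanied by a free cyclotron rotation with action $I_3$. We write

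$$\mathcal H(I)=h(I_1,I_2)+BI_3,\qquad \omega=\nabla\mathcal H=(\nabla h,B).\tag{4}$$

**Lemma 3.** *There is $\kappa\in(0,1)$ with the following property. For each $\nu\in\mathbb R^2$ there is $C$ such that, for $b\ge C$ and $\sigma\le b^{-C}$:*

*(i) a segment of $\mathcal D_b\times\mathbb R$ along which the slope of $\mathcal H$ is at most $\sigma$ in modulus has length at most $\sigma^\kappa$;*

*(ii) the values of $\phi_\nu=h-\nu\cdot(I_1,I_2)$ on $\mathcal D_b\cap\{|\nabla h-\nu|\le\sigma\}$ lie in at most $C$ intervals of length $\sigma^{1+\kappa}$.*

*For $U=Q/r$ any rational $\kappa\in(0,1)$ is allowed.*

*Proof.* We use three facts about globally subanalytic sets and functions [12]. The members of a family of sets have a bounded number of components. A function of one variable grows at most as a power. In a family of functions of $\sigma$, each member either vanishes near $\sigma=0^+$ or is asymptotic to $c\sigma^p$, with $p$ in one finite set.

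Let $l_1(b,\sigma)$ be the supremum of the lengths in (i), capped at 1. Let $l_2(\nu,b,\sigma)$ be the length of the longest component of the set of values in (ii). Both are globally subanalytic.

Fix $\nu$ and $b$. Lemma 1 and compactness give $l_1\to0$ as $\sigma\to0$. Near a critical point $I_*$ of $\phi_\nu$, the Łojasiewicz gradient inequality [13] gives $|\phi_\nu-\phi_\nu(I_*)|\le C|\nabla\phi_\nu|^p$ with $p>1$. A finite cover then gives $l_2=O(\sigma^p)$ for some $p>1$. In the Coulomb case, Lemma 2 gives $l_1=O(\sigma)$ and $l_2=O(\sigma^2)$.

Only finitely many exponents occur. So a single rational $\kappa$ gives $l_1\le\sigma^\kappa$ and $l_2\le\sigma^{1+\kappa}$ for $\sigma<\sigma_0(\nu,b)$. The largest such $\sigma_0\le1$ is positive and globally subanalytic. Hence it exceeds $b^{-C}$ for large $b$. ∎

## III. Lifetime of two interacting electrons

With Coulomb coupling $g>0$ the Hamiltonian is

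$$H=\frac{v_1^2+v_2^2}{2}+V+E(x_1+x_2),\qquad V=U(r_1)+U(r_2)+\frac{g}{|\mathbf r_1-\mathbf r_2|}.\tag{5}$$

**Theorem 1.** *Fix an admissible $U$, constants $B,g,N>0$, and a compact set of initial conditions. For all sufficiently large $D$ and all $0\le E\le D^{-s-2}$, every trajectory starting in this set satisfies*

$$r_1(t),\,r_2(t)<D\qquad\text{for }0\le t\le D^N .\tag{6}$$

Taking $D=E^{-\alpha}$ with arbitrarily small $\alpha>0$, we find that the time $T$ needed to reach the distance $E^{-\alpha}$ obeys

$$\Gamma=1/T=O(E^N)\quad\text{for every }N .\tag{7}$$

The escape radius has to grow as $E\to0$, because the tail dominates the applied field out to $r\sim E^{-1/(s+1)}$. Crossing a fixed circle, the criterion of Ref. [4], does not signal escape in this limit.

The physical reason for (7) is the following. A distant electron, or a distant pair, drifts around the antidot. To move outward it must transfer its potential energy to the fast motions. Chaos near the antidot permits such a transfer. At large distances the fast motions become integrable, and we show that they cannot absorb enough energy even at resonances.

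### A. Averaging

Write $F\prec x$ if $F$ and each of its derivatives is bounded by $b^Cx$. Here $C$ may depend on the order of the derivative, but not on $b$ or on the small parameter $\varepsilon$.

Let $I=(I_1,\dots,I_d)$ generate a torus action on an open invariant region $\mathcal O\subset\mathbb R^8$, and let

$$H=\mathcal H(I)+w+f,\qquad \{I,w\}=0,\qquad \nabla w\prec\varepsilon,\qquad f\prec\varepsilon .\tag{8}$$

Assume that $I$, $\omega=\nabla\mathcal H$ and the first derivatives of the torus action are $\prec1$. Assume also that $f$ vanishes outside an invariant set $\Sigma\subset\mathcal O$ that is closed in $\mathbb R^8$.

We will also use the following condition.

(F) The frequencies are bounded and $\omega_1\ge c$, uniformly in $b$. For every $M$, up to an error $\prec\varepsilon^M$, $f$ contains only harmonics with $|k_2|,\dots,|k_d|\le C(M)$.

Fix $0<\delta<1/2$ and put $\sigma=\varepsilon^{1/2-\delta}$. A primitive vector $k\in\mathbb Z^d$ with $|k|\le K$ is *resonant* at $J$ if $|k\cdot\omega(J)|\le\sigma$.

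**Lemma 4.** *Fix $N$ and let $K=\varepsilon^{-\delta/2}$. There is $\beta_0>0$ such that the following holds for small $\varepsilon$ and $b\le\varepsilon^{-\beta_0}$. For each trajectory in $\mathcal O$ of duration at most $\varepsilon^{-N}$ there is a continuous path $J(t)\in I(\mathcal O)$ with $|J-I|\le\sigma$, $|\mathcal H(J)-\mathcal H(I)|\le\sigma^2$ and*

$$\operatorname{dist}\big(J(t')-J(t),\,\Lambda_{t,t'}\big)\le\sigma^2 .\tag{9}$$

*Here $\Lambda_{t,t'}$ is the real span of the vectors resonant somewhere on $J([t,t'])$. Under (F), $K$ can be taken independent of $\varepsilon$ and $b$.*

*Proof.* Put $\rho=\varepsilon/\sigma^2=\varepsilon^{2\delta}$, and fix $n$ with $\rho^n\le\varepsilon^{N+1}$. Let $S(x)$ be the class of functions $\hat F(z,\omega/\sigma)$, where $z$ is the phase point, $\hat F\prec x$ on $\mathcal O\times\mathbb R^d$, and $\hat F=0$ for $z\notin\Sigma$. The frequencies commute with each other, with $I$ and with $w$. Therefore

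$$\{S(x),S(x')\}\subset S(xx'/\sigma),\qquad \{I,S(x)\}\subset S(x),\qquad \{w,S(x)\}\subset S(\varepsilon x).\tag{10}$$

The harmonics $F_k$ of $F\in S(x)$ satisfy $\{F_k,I\}=ikF_k$. They decrease in this class faster than any power of $|k|$.

For $p=0,\dots,n$ we construct $\chi\in S(\sigma\rho)$ such that $L=\{\cdot,\chi\}$ satisfies $L\mathcal H\in S(\varepsilon)$ and

$$\sum_{j\le n}\frac{L^jH}{j!}=\mathcal H+w+Z+G,\qquad Z\in S(\varepsilon),\quad G\in S(\varepsilon\rho^p),\tag{11}$$

with $Z_k$ supported in $|k\cdot\omega|\le\sigma/2$. For $p=0$ take $\chi=Z=0$.

For the next step, let $\psi$ be a smooth even function, equal to 1 near zero and supported in $[-\frac12,\frac12]$. Set $\psi_k=\psi(k\cdot\omega/\sigma)$ and add to $\chi$ the term

$$\chi'=\sum_{k\neq0}\frac{1-\psi_k}{i\,k\cdot\omega}\,G_k\in S(\sigma\rho^{p+1}).$$

Then $G+\{\mathcal H,\chi'\}=\sum_k\psi_kG_k$, which we add to $Z$. By (10), all other new terms in (11) belong to $S(\varepsilon\rho^{p+1})$. This completes the induction.

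Put $\mathcal T=\sum_{j\le n}(-L)^j/j!$. The identity $\{e^{-L}I,H\}=e^{-L}\{I,e^LH\}$ holds order by order in $L$. With (10) and (11) it gives

$$\frac{d}{dt}\mathcal TI=-\sum_k ik\,\mathcal TZ_k+S(\varepsilon\rho^n).\tag{12}$$

The differential operator $\mathcal T$ does not enlarge supports. The remainder and the terms with $|k|>K$ contribute at most $b^C\varepsilon$ over the whole trajectory.

Let $J$ be $I$ composed with the flow of $\chi$ for time $-1$. This flow is complete and preserves $\mathcal O$. Taylor's formula gives

$$|J-\mathcal TI|+|\mathcal H(J)-\mathcal H(I)|\le b^C\varepsilon,\qquad |J-I|+|\omega(J)-\omega(I)|\le b^C\sigma\rho .$$

The assertions follow once $Kb^C\rho$ is small, which fixes $\beta_0$.

Under (F), construct $\chi$ after discarding the part of $f$ that is $\prec\varepsilon^{N+1}$. That part adds at most $b^C\varepsilon^{N+1}$ to (12). The construction uses finitely many brackets, so $k_2,\dots,k_d$ remain bounded. The inequality $|k\cdot\omega|\le\sigma$ then bounds $k_1$ as well. ∎

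### B. Energy exchange at resonances

**Lemma 5.** *Let $\mathcal H$ be given by (4), and let a continuous path $J(t)\in\mathcal D_b\times\mathbb R$ satisfy (9).*

*(a) For fixed $K$ there is $C$ such that $\mathcal H(J)$ varies by at most $C\sigma^{1+\kappa}$ whenever $b\ge C$ and $\sigma\le b^{-C}$.*

*(b) For $U=Q/r$ and fixed $b$, the path $J$ varies by at most $CK\sigma$ whenever $K^5\sigma$ is small enough. Here $C$ does not depend on $K$.*

*Proof.* Call a time *double* if two independent primitive vectors $k,k'$ of length at most $K$ satisfy $|k\cdot\omega|,|k'\cdot\omega|\le2\sigma$. With $n=k\times k'$ we then have $|\omega\times n|\le4K\sigma$. Since $\omega_3=B$, this forces $n_3\ne0$ and

$$|\nabla h-\nu|\le4K\sigma,\qquad \nu=B(n_1,n_2)/n_3 .\tag{13}$$

These $\nu$ form a finite set with spacing at least $BK^{-4}$. For integer $k$, a nonzero value of $k\cdot(\nu,B)$ has modulus at least $BK^{-2}$.

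First consider an interval without double times. If no vector is resonant in it, $J$ moves by at most $\sigma^2$. If $k$ is resonant at some moment, then $|k\cdot\omega|\le2\sigma$ throughout. Indeed, while $\frac32\sigma\le|k\cdot\omega|\le2\sigma$ no vector is resonant. So $k\cdot\omega$ changes by $O(K\sigma^2)$ and cannot cross this strip. Thus only $\pm k$ can be resonant, and all increments of $J$ lie within $\sigma^2$ of $\mathbb Rk$.

Take a chord of length $l$ joining two points of this part of the path. Each point of the chord is within $O(\sigma^2)$ of the path. Hence $\mathcal H$ changes along it by $O(\sigma l+\sigma^2)$. If $l\ge\sigma$, the direction of the chord is within $O(\sigma)$ of $\pm k/|k|$, so the slope of $\mathcal H$ along it is $O(\sigma)$. Lemma 3(i) gives $l\le C\sigma^\kappa$, and in case (b) convexity gives $l\le C\sigma$. On any such interval $\mathcal H$ therefore varies by $O(\sigma^{1+\kappa})$.

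This proves the lemma if there are no double times. Otherwise $\nabla h$ always remains close to the finite set in (13). The distance is at most $C\sigma^\kappa$ in case (a) and $CK\sigma$ in case (b). By continuity it remains close to a single $\nu$. Every vector that is ever resonant must then be orthogonal to $(\nu,B)$. By (9), $(\nu,B)\cdot J$ is constant up to $O(\sigma^2)$.

In case (a) it remains to bound $\phi_\nu=\mathcal H-(\nu,B)\cdot J$. At double times its values lie in a bounded number of intervals of length $C\sigma^{1+\kappa}$, by Lemma 3(ii). At other times they lie within $C\sigma^{1+\kappa}$ of these intervals. The range of $\phi_\nu$ along the path is connected, so its length is $O(\sigma^{1+\kappa})$.

In case (b), convexity confines $(J_1,J_2)$ to a set of diameter $CK\sigma$. Conservation of $(\nu,B)\cdot J$ then confines $J_3$. ∎

### C. Proof of Theorem 1

Suppose that $\max(r_1,r_2)$ first reaches $D$ at a time $t_2\le D^N$. Until then the electric energy is $O(D^{-s-1})$. The remaining terms of (5) are nonnegative, so each is bounded by a constant $H_*$. We take $A=H_*/B+1$.

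*Step 1. For any fixed $0<\beta\le1/3$ and large $D$, one has $V>\eta=D^{-\beta}$ on $[0,t_2]$.*

This expresses the adiabatic invariance of the total cyclotron action [9,14]. If it fails, there is an interval on which $V\le2\eta$ and $V$ falls from $2\eta$ to $\eta$. In (8) take $d=1$, $b=2$ and

$$I=\frac{v_1^2+v_2^2}{2B},\qquad \mathcal H=BI,\qquad w=V(\mathbf R_1,\mathbf R_2)+E(X_1+X_2).$$

Let $\mathcal O=\{I<A,\ V(\mathbf R_1,\mathbf R_2)<5\eta\}$. There the three distances $r_1,r_2,|\mathbf r_1-\mathbf r_2|$ exceed $c\eta^{-1/s}$. So (8) holds with $\varepsilon=\eta^{1+1/s}$. We multiply $f$ by a smooth cutoff in $I$ and $V(\mathbf R_1,\mathbf R_2)/\eta$ that equals one near this part of the trajectory.

There are no resonances, and $D^N$ is a fixed power of $1/\varepsilon$. By Lemma 4 with small $\delta$, the kinetic energy changes by $O(\sigma^2)=o(\eta)$. The electric energy is also $o(\eta)$. This contradicts conservation of $H$.

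*Step 2. Separation of fast and slow motions.*

By Step 1, one of the three distances is always at most $CD^\beta$. Let $t_1<t_2$ be the last time at which $\max(r_1,r_2)=D/2$. On $[t_1,t_2]$ exactly one distance is this short, and by continuity it is always the same one. We introduce an inner coordinate $\mathbf q$ and an outer coordinate $\mathbf r$.

If an electron, say the first, is near the antidot, put $\mathbf q=\mathbf r_1$ and $\mathbf r=\mathbf r_2$. The inner potential is $U$, and we set

$$\Phi=U(r)+\frac{g}{|\mathbf r-\mathbf q|}+E(q_x+r_x),\qquad m=1 .$$

If the electrons are near each other, put $\mathbf q=(\mathbf r_1-\mathbf r_2)/\sqrt2$ and $\mathbf r=(\mathbf r_1+\mathbf r_2)/\sqrt2$. The inner potential is $g/(\sqrt2\,q)$, and we set

$$\Phi=U\!\left(\frac{|\mathbf r+\mathbf q|}{\sqrt2}\right)+U\!\left(\frac{|\mathbf r-\mathbf q|}{\sqrt2}\right)+\sqrt2Er_x,\qquad m=s .$$

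Let $I_1,I_2$ be the inner actions. Let $\mathbf v$ and $\mathbf R$ be the outer velocity and guiding centre, and put $I_3=v^2/2B$. In both cases $H=\mathcal H+w+f$, with $\mathcal H$ given by (4) and

$$w=\Phi(0,\mathbf R),\qquad f=\Phi(\mathbf q,\mathbf R-\mathbf v^\perp/B)-w .$$

Between $t_1$ and $t_2$, $|\mathbf R|$ doubles up to a relative error $o(1)$. Hence

$$w(t_1)-w(t_2)\ge cD^{-m}.\tag{14}$$

*Step 3. The fast motions cannot absorb this energy.*

Put $b=D^{3\beta}$. Along the trajectory $|I_2|\le CD^{2\beta}\le b/2$, and all $I_j\le A-1$ by (3). Let $\mathcal O$ be the region where all $I_j<A$, $I_2>-b$ and $D/4<|\mathbf R|<2D$. We cut off $f$ in $I$ and $\mathbf R$ away from the trajectory.

In $\mathcal O$ we have $q\le C\sqrt b\le C\sqrt D$. The derivatives of order $j$ of the non-electric part of $\Phi$ are $O(D^{-m-j})$. Thus (8) holds with $\varepsilon=D^{-m-1}$, with constants independent of $\beta$.

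Condition (F) also holds. The Taylor polynomial of $f$ of degree $p$ in $(\mathbf q,\mathbf v)$ has only harmonics $|k_2|,|k_3|\le p$, because $I_2$ and $I_3$ rotate $\mathbf q$ and $\mathbf v$. The remainder is $\prec D^{-m-p-1}$.

Take $\kappa$ from Lemma 3 for the inner potential, with $\kappa>(s-1)/(s+1)$ in the second case. Then in both cases we can fix $\delta>0$ so that

$$(m+1)(1+\kappa)\left(\tfrac12-\delta\right)>m .\tag{15}$$

Lemma 4 provides a fixed $K$. Finally choose $\beta$ so small that the conditions on $b$ in Lemmas 4 and 5(a) hold and $|f|\le\sigma^2$. This is permitted because Step 1 holds for every $\beta$.

The two lemmas and conservation of $H$ now give

$$|w(t_1)-w(t_2)|\le C\sigma^{1+\kappa}.$$

By (15) this is $o(D^{-m})$, which contradicts (14). ∎

### D. Antidots of finite range

Theorem 1 uses $U$ only for $r\le D$, so the tail may be cut off beyond $D$. For a range that stays fixed as $E\to0$, as in Ref. [4], we have only a partial result. It concerns the escape of one electron while the other stays behind.

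**Proposition.** *Let $U\ge0$ be $C^2$ where the electrons move and have finite range. Take initial conditions in a compact set. If $r_1$ remains below a fixed constant until $r_2$ first reaches $D=\sqrt{g/E}$, then for small $E$ this takes a time at least $c/E^2$.*

*Proof.* Since $ED\to0$, the velocities are bounded. Let $\mathbf R$ be the guiding centre of the second electron, and put $w=g/|\mathbf R|+EX$. For $|\mathbf R|\ge D/10$,

$$B\dot{\mathbf R}=-(\nabla w)^\perp+O(D^{-3}),\qquad |\nabla w|=O(D^{-2}),$$

so $\dot w=O(D^{-5})$. But $w>9g/D$ at $|\mathbf R|=D/10$, while $w<3g/D$ at $r_2=D$. The passage therefore takes a time at least $cD^4$. ∎

For this process the estimate (1) is thus a rigorous upper bound.

## IV. Pair propagation in a weak superlattice

Now replace the antidot in (5) by $U=\varepsilon u(\mathbf r)$, where $u$ is bounded together with all its derivatives. This covers smooth superlattices and smooth disorder. Let $I_1,I_2$ be the actions of the relative motion and $I_3$ the cyclotron action of the centre of mass.

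**Theorem 2.** *Fix $N$ and a compact set of initial velocities and nonzero separations. For small $\varepsilon$ and $0\le E\le\varepsilon$, every trajectory starting there, at any position in the plane, satisfies*

$$|I(t)-I(0)|<\varepsilon^{1/3}\qquad\text{for }0\le t\le\varepsilon^{-N}.$$

*In particular, the distance between the electrons remains bounded independently of $\varepsilon$.*

*Proof.* Use the relative and centre-of-mass variables of Step 2, with $w=\sqrt2EX$. Fix $A$ and $b$ large enough to contain the initial actions with a margin, and cut off $f$ in the actions only. Then (8) holds.

Apply Lemma 4 with $\delta=1/10$ up to the first time, if any, at which the inequality fails. Here $\sigma=\varepsilon^{2/5}$ and $K=\varepsilon^{-1/20}$, so $K^5\sigma\to0$. Lemma 5(b) bounds the change of $I$ by $C\varepsilon^{7/20}<\varepsilon^{1/3}$. Hence no such time exists. ∎

The KAM argument of Ref. [4] applies to pairs on invariant tori. Theorem 2 also covers resonant and chaotic pairs, and requires no periodicity.

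## V. Conclusions

For every admissible antidot, two interacting electrons stay trapped longer than any power of $1/E$. The quadratic law therefore fails for potentials arbitrarily close to the one for which it was proposed. The convexity of the free pair also shows that all pairs survive weak smooth potentials for a time beyond all powers of the perturbation.

These results are asymptotic. We have not estimated the field below which (7) sets in, and there is no conflict with the simulations of Ref. [4]. The rate at which an intact pair leaves an antidot of strictly finite range remains open, and it may well be quadratic.
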